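\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The virtual splitting principle in $\lambda$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Mazza and Weibel that Schur-finite elements
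of a $\lambda$-ring satisfy the virtual splitting principle. We show that
the principle holds up to a nilpotent ideal, and find the best possible
exponent of nilpotence.
\end{abstract}

\maketitle

The splitting principle embeds a $\lambda$-ring in a larger one, in which a
given finite-dimensional element is a virtual sum of line elements. In
\cite{MW}, Mazza and Weibel introduced a wider class of elements: $x$ is
\emph{Schur-finite}, with \emph{bound} $\beta$, if $s_\pi(x)=0$ for all
partitions $\pi$ containing $\beta$. They proved that these elements form a
subring, and conjectured that the splitting principle extends to them
\cite[4.12]{MW}. They verified this for reduced $\lambda$-rings and for the
bound $(2,1)$ \cite[4.15, 4.16]{MW}; we know of no later progress on it.
The purpose of this paper is to disprove the conjecture, and to prove the
sharp statement which replaces it.

The answer depends on the side $d$ of the Durfee square of $\beta$. Every
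element with bound $\beta$ becomes a virtual sum of line elements under a
$\lambda$-ring map whose kernel $K$ satisfies $K^d=0$, and there is no
$\beta$ for which the exponent $d$ can be lowered (Theorem \ref{main}).
Thus the conjecture is true for hooks and false for every other bound. We
deduce that the Schur-finite elements are exactly those which split under a
map with nilpotent kernel (Theorem \ref{characterization}).

The conjecture also fails for Grothendieck rings of tensor categories.
Kimura, Kimura and Takahashi \cite{KKT} showed that the zeta function
$\sum[\Sym^nX]t^n$ of a Schur-finite object is determinantally rational in
the sense of \cite{LL}, although it need not be uniformly rational. We give
a rigid category, all of whose objects are Schur-finite, containing an
object whose zeta function is irrational over every commutative ring
containing $K_0$ (Theorem \ref{supergroup}).

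There is related work on power series of finite Hankel rank, by Hazewinkel
\cite{Haz} and Deninger \cite{Den}. In particular, Deninger observed that
finiteness of the Hankel rank descends along maps with nilpotent kernel
\cite[2.1(c)]{Den}. The easy half of Theorem \ref{characterization} is his
argument.

Section~1 translates splitting into a question about power series, and
Section~2 gives the counterexample in $K_0$. The main work is in Section~3,
where we construct a filtration of the ring of symmetric functions. We use
it in Section~4 to prove the corrected splitting principle. Section~5
contains some consequences for rationality, including a criterion for
splitting in an extension of a Noetherian $\lambda$-ring.

\subsection*{Notation}

Rings are commutative, and $\lambda$-rings are special in the terminology of
\cite{AT}. We write $\psi^n$ for the Adams operations and
$\sigma_t(x)=\sum\sigma^n(x)t^n=\lambda_{-t}(x)^{-1}$. A \emph{line element}
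is an element $\ell$ with $\lambda_t(\ell)=1+\ell t$.

We identify a partition with its diagram, the box $(i,j)$ lying in row $i$
and column $j$. The rectangle $(n^m)$ has $m$ rows and $n$ columns, and
$\beta'$ is the conjugate of $\beta$. The \emph{Durfee size} of $\beta$ is
the largest $d$ with $(d^d)\subseteq\beta$; the \emph{hooks} are the
partitions of Durfee size~1. References to \cite{MW} use the numbering of
the arXiv version.

\section{Split elements}

In this section we describe the universal way of splitting an element, and
an obstruction to doing so injectively. The arguments are standard.

We regard the ring $\Lambda$ of symmetric functions as the free
$\lambda$-ring on one generator, and hence as the ring of natural
operations. Then $e_n$, $h_n$ and the $n$th power sum are $\lambda^n$,
$\sigma^n$ and $\psi^n$. Put $E(t)=\sum e_nt^n$. Since
$\Lambda=\Z[e_1,e_2,\dots]$, a series $f\in1+tA[[t]]$ makes a ring $A$ into
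a $\Lambda$-algebra by $E(t)\mapsto f$. When $x$ is an element of a
$\lambda$-ring $R$ and $f=\lambda_t(x)$, the structure map $\Lambda\to R$ is
the $\lambda$-ring map $g\mapsto g(x)$.

Let $I_\beta$ be the span of the Schur functions $s_\pi$ with
$\pi\supseteq\beta$. It is an ideal of $\Lambda$ by the Pieri rule
\cite[3.7]{MW}, and $x$ has bound $\beta$ exactly when $I_\beta R=0$.

\begin{Definition}
An element of a $\lambda$-ring is \emph{split}, of type $(m,n)$, if it
equals $\sum_1^m\ell_i-\sum_1^n\ell'_j$ for line elements $\ell_i,\ell'_j$.
A $\lambda$-ring map $\phi$ \emph{splits} $x$ if $\phi(x)$ is split.

A series $f\in1+tA[[t]]$ is \emph{rational}, of type $(m,n)$, if $qf=p$ for
polynomials $p,q\in A[t]$ with constant term 1, $\deg p\le m$ and
$\deg q\le n$.
\end{Definition}

The conjecture of \cite{MW} asserts that each Schur-finite element is split
by an injective map. If $x$ is split, then $\lambda_t(x)$ and $\sigma_t(x)$
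are rational.

\begin{Definition}\label{def:B}
Let $\Omega_{m,n}=\Z[\ell_1,\dots,\ell_m,\ell'_1,\dots,\ell'_n]$ be the
$\lambda$-ring in which the variables are line elements, and let $B_{m,n}$
be the subring of polynomials symmetric in the $\ell_i$ and in the $\ell'_j$
separately. Put $a=\sum\ell_i$ and $b=-\sum\ell'_j$. We make $B_{m,n}$ a
$\Lambda$-algebra by the map $\rho(g)=g(a+b)$, so that
\[
\rho(E(t))=\prod(1+\ell_it)\Big/\prod(1+\ell'_jt).
\]
\end{Definition}

The ring $B_{m,n}$ is the polynomial ring on the nonconstant coefficients of
this numerator and denominator. Hence a $\Lambda$-algebra $C$ receives a
$\Lambda$-algebra map from $B_{m,n}$ if and only if the image of $E(t)$ in
$C[[t]]$ is rational of type $(m,n)$.

\begin{Proposition}\label{universal}
Let $x$ be an element of a $\lambda$-ring $R$, and let $K$ be the kernel of
$R\to R\otimes_\Lambda B_{m,n}$. There is a $\lambda$-ring map $R\to R'$ with
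kernel $K$ under which $x$ becomes split of type $(m,n)$. Every ring map
under which $\lambda_t(x)$ becomes rational of type $(m,n)$ vanishes on $K$.
\end{Proposition}

\begin{proof}
The pushout $R'=R\otimes_\Lambda\Omega_{m,n}$ is a $\lambda$-ring
\cite[\S1]{MW}, and $x=a+b$ in $R'$. As $\Omega_{m,n}$ is a nonzero free
$B_{m,n}$-module, $R\otimes_\Lambda B_{m,n}$ injects into $R'$. A ring map as
in the last assertion factors through $R\otimes_\Lambda B_{m,n}$, by the
preceding paragraph.
\end{proof}

\begin{Lemma}\label{gaps}
Let $g=\sum r_it^i\in A[[t]]$, and suppose that $qg$ is a polynomial for some
$q\in A[t]$ with $q(0)=1$. Then there is an $N\ge1$ with the following
property. If $c\in A$, $j>N$ and $cr_{j-1}=\dots=cr_{j-N}=0$, then $cr_i=0$
for all $i\ge j$.
\end{Lemma}

\begin{proof}
Take $N$ at least as large as the degrees of $q=\sum q_st^s$ and $qg$. Then
\begin{equation}\label{recursion}
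r_i=-(q_1r_{i-1}+\dots+q_Nr_{i-N})\qquad(i>N).
\end{equation}
Multiply by $c$ and use induction on $i$.
\end{proof}

\section{$K_0$ of a Lie superalgebra}

Let $\calA$ be an idempotent-complete $\Q$-linear tensor category. As for
Chow motives, we write $K_0(\calA)$ for its Grothendieck ring with respect to
direct sums. It is a $\lambda$-ring by Heinloth's theorem \cite[4.1]{Hl}, and
$s_\pi([X])$ is the class of the Schur functor $S_\pi X$. In particular,
$\sigma_t([X])$ is the zeta function $\sum[\Sym^nX]t^n$.

We take for $\calA$ the category of finite-dimensional representations of
$\mathfrak{sl}(1|1)$ over $\Q$. An object is a finite-dimensional super
vector space with two odd operators $\xi,\eta$ satisfying $\xi^2=\eta^2=0$,
and the morphisms are the even linear maps commuting with them. The operators
act on tensor products by the Leibniz rule with the Koszul signs, and so does
$z=\xi\eta+\eta\xi$. This category is abelian and rigid, and its unit $\one$
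has endomorphism ring $\Q$. We write $\Pi$ for the change of parity. An
object of dimension $(m|n)$ is killed by $S_\pi$ whenever
$\pi\supseteq((n+1)^{m+1})$; see \cite[1.9]{Del}. Hence all objects are
Schur-finite.

Let $X$ be the standard representation. It has an even basis vector $y_0$ and
an odd basis vector $y_1$, with $\xi y_0=y_1$, $\eta y_1=y_0$ and
$\xi y_1=\eta y_0=0$. For $n\ge1$, the object $X_n=\Sym^nX$ has the basis
$y_0^n$, $y_0^{n-1}y_1$, and
\[
\xi(y_0^n)=n\,y_0^{n-1}y_1,\qquad \eta(y_0^{n-1}y_1)=y_0^n,\qquad z=n.
\]

\begin{Lemma}\label{parity}
For $j,n\ge1$, set $Y=X_j^*\otimes X_n$. If $n\ne j$ then $Y\cong\Pi Y$. If
$n=j$ then $\Hom(\one,Y)=\Q$ and $\Hom(\one,\Pi Y)=0$.
\end{Lemma}

\begin{proof}
Suppose that $z$ acts on an object $V$ as a scalar $c\ne0$. Then $\eta\xi=c$
on $\ker\eta$, and $cy=\eta\xi y+\xi\eta y$ for all $y\in V$. It follows that
$V=\ker\eta\oplus\xi(\ker\eta)$, with $\xi$ injective on $\ker\eta$. Thus $V$
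is determined up to isomorphism by $c$ and the super vector space
$\ker\eta$, whose total dimension is half that of $V$.

If $n\ne j$, this applies to the 4-dimensional objects $Y$ and $\Pi Y$, with
$c=n-j$. As $y$ runs through a homogeneous basis of $X_j^*$, the two vectors
\[
\eta(y\otimes y_0^{n-1}y_1)=\eta y\otimes y_0^{n-1}y_1\pm y\otimes y_0^n
\]
are nonzero elements of $\ker\eta$ of opposite parity. So $\ker\eta$ has
dimension $(1|1)$ for both $Y$ and $\Pi Y$, and $Y\cong\Pi Y$.

If $n=j$, then $\Hom(\one,Y)$ and $\Hom(\one,\Pi Y)$ consist of the even and
the odd endomorphisms of $X_j$ which supercommute with $\xi$ and $\eta$. Such
an endomorphism preserves $\ker\eta=\Q y_0^j$ and is determined by its value
on $y_0^j$. Hence it is a scalar.
\end{proof}

\begin{Theorem}\label{supergroup}
The element $x=[X]$ of $K_0(\calA)$ has bound $(2,2)$, but $\sigma_t(x)$ is
not rational over any ring containing $K_0(\calA)$. In particular, $x$ does
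not split in any $\lambda$-ring containing $K_0(\calA)$.
\end{Theorem}

\begin{proof}
The bound holds because $X$ has dimension $(1|1)$. Set
$c_j=[X_j^*]-[\Pi X_j^*]$. By Lemma \ref{parity}, $c_j\sigma^n(x)=0$ for
$1\le n<j$. On the other hand $c_j\sigma^j(x)\ne0$, because the homomorphism
$K_0(\calA)\to\Z$ defined by $\dim\Hom(\one,-)$ sends it to 1. Since $j$ can
be arbitrarily large, the conclusion of Lemma \ref{gaps} fails for
$g=\sigma_t(x)$ in every ring containing $K_0(\calA)$.
\end{proof}

\begin{Remark}
The objects $X_j^*\otimes X_j$ and $\Pi(X_j^*\otimes X_j)$ have the same
composition factors, so the proof depends on using only direct sums in the
definition of $K_0$. The theorem says nothing about Chow motives themselves.
It shows that the virtual splitting principle for them cannot follow from
rigidity and Schur-finiteness alone.
\end{Remark}

\section{A filtration of $\Lambda$}

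In this section we filter $\Lambda$ by ideals in such a way that $E(t)$ acts
as a rational function on each layer. We first recall the facts about
symmetric functions that we need.

The products $s_\mu(a)s_\nu(b)$, where $\mu$ has at most $m$ rows and $\nu$
has at most $n$ columns, form a $\Z$-basis of $B_{m,n}$. The products for all
other pairs $(\mu,\nu)$ are zero; see \cite[3.3]{MW}. For any partition
$\theta$, the basis elements with $\mu\supseteq\theta$ span an ideal, namely
the image of $I_\theta\otimes\Lambda$ under the surjection
$\Lambda\otimes\Lambda\to B_{m,n}$. So do those with $\nu\supseteq\theta$.

The Murnaghan--Nakayama rule \cite[I.3, Ex.\,11]{Mac} says that in $\Lambda$
the product $\psi^s\cdot s_\nu$ is $\sum\pm s_{\nu^+}$. Here $\nu^+$ runs over
the partitions obtained by adding a border strip of $s$ boxes to $\nu$, and
the sign depends only on the number of rows of the strip. A border strip is
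connected through edges of boxes, and has at most one box on each diagonal.

Part (a) of the next result is \cite[4.2]{MW}. Part (b) is the factorization
formula of Berele and Regev \cite[6.20]{BR}; see also
\cite[I.3, Ex.\,23]{Mac}. By convention $\pi_0=\infty$.

\begin{Theorem}\label{BR}
{\rm(a)} The kernel of $\rho:\Lambda\to B_{m,n}$ is $I_{((n+1)^{m+1})}$.

{\rm(b)} Suppose that $\pi_m\ge n\ge\pi_{m+1}$. Put
$\mu=(\pi_1-n,\dots,\pi_m-n)$ and $\nu=(\pi_{m+1},\pi_{m+2},\dots)$. Then
\[
\rho(s_\pi)=\Delta\,s_\mu(a)\,s_\nu(b),\qquad\text{where }
\Delta=\prod_{i,j}(\ell_i-\ell'_j).
\]
\end{Theorem}

Note that $\pi\mapsto(\mu,\nu)$ is a bijection from the partitions in (b) to
the pairs indexing the basis of $B_{m,n}$.

\begin{Definition}\label{def:J}
Fix integers $u,v\ge0$. For $k\ge0$, let $\gamma_k$ be the union of the
rectangles $(k^{k+v})$ and $((k+u)^k)$, and put $J_k=I_{\gamma_k}$. Thus
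\[
\Lambda=J_0\supset J_1\supset J_2\supset\cdots.
\]
We set $r=u+v$ if $uv>0$, and $r=1$ if $uv=0$.
\end{Definition}

\begin{Proposition}\label{layers}
The action of $\Lambda$ on $J_k/J_{k+1}$ extends to an action of $B_{m,n}$,
provided that
\begin{equation}\label{degrees}
m\ge\max\{rk+v,\ r(k+u)-u\}\qquad\text{and}\qquad n\ge r(k+u).
\end{equation}
\end{Proposition}

\begin{proof}
Let $P_1$ be the set of partitions $\pi\supseteq\gamma_k$ which do not contain
the box $(k+v+1,k+1)$, and $P_2$ the set of those which do not contain the box
$(k+1,k+u+1)$. Then $P_1\cup P_2$ indexes a basis of $J_k/J_{k+1}$. Put
$B_1=B_{k+v,k}$ and $B_2=B_{k,k+u}$, with structure maps $\rho_1$ and
$\rho_2$. By Theorem \ref{BR}(a), the kernel $N_i$ of $\rho_i$ on $J_k$ is
spanned by the $s_\pi$ with $\pi\supseteq\gamma_k$ and $\pi\notin P_i$. The
$\Lambda$-modules
\[
M_1=J_k/N_1,\qquad M_2=J_k/N_2,\qquad M_{12}=J_k/(N_1+N_2)
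\]
are therefore free abelian groups with bases indexed by $P_1$, $P_2$ and
$P_1\cap P_2$, and
\begin{equation}\label{pullback}
J_k/J_{k+1}=M_1\times_{M_{12}}M_2 .
\end{equation}

\emph{Step 1: $B_i$ acts on $M_i$ and on its quotient $M_{12}$.}
Identify $M_i$ with $\rho_i(J_k)$. Theorem \ref{BR}(b) applies to $\rho_i$
and every $\pi\in P_i$. In terms of the pair $(\mu,\nu)$ attached to $\pi$,
the relevant sets are described by the following conditions:
\[
\begin{array}{lll}
i=1:\quad & P_1:\ \mu\supseteq(u^k),\qquad &
P_1\setminus P_2:\ \mu\supseteq((u+1)^{k+1});\\[3pt]
i=2: & P_2:\ \nu\supseteq(k^v), &
P_2\setminus P_1:\ \nu\supseteq((k+1)^{v+1}).
\end{array}
\]
Each condition defines an ideal of $B_i$, as noted above. Hence $M_i$ and the
kernel of $M_i\to M_{12}$ are both of the form $\Delta$ times an ideal, so
they are ideals of $B_i$. This gives the two actions, and they extend the
actions of $\Lambda$.

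\emph{Step 2: if $s\ge r$, the elements $\psi^s(b)$ of $B_1$ and $B_2$ act in
the same way on $M_{12}$.}
Let $\pi\in P_1\cap P_2$. By Theorem \ref{BR}(b) and the Murnaghan--Nakayama
rule, $\psi^s(b)\in B_i$ acts on $s_\pi\in M_i$ by adding border strips of
size $s$ to $\nu$, subject to the bound on its number of columns. For $B_1$,
this means adding to $\pi$, with the usual signs, all the border strips of
size $s$ which lie in the region
\[
Q=\{(i,j): i>k+v,\ j\le k\}.
\]
For $B_2$ it means adding, with the same rule for signs, all those which lie
in the larger region $\{(i,j): i>k,\ j\le k+u\}$.

Consider a strip of the second kind whose term survives in $M_{12}$. It has no
box with $i>k+v$ and $j>k$, since the enlarged partition lies in $P_1$. It has
no box with $i\le k+v$ and $j\le k$, since these boxes already belong to
$\pi$. So it lies in $Q\cup Q'$, where
\[
Q'=\{(i,j): k<i\le k+v,\ k<j\le k+u\}.
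\]
No box of $Q$ shares an edge with a box of $Q'$, so the strip lies in one of
the two regions. The region $Q'$ is empty if $uv=0$, and otherwise meets only
$u+v-1$ diagonals. Since $s\ge r$, the strip lies in $Q$. This proves Step~2.

\emph{Step 3: a common denominator.}
Let $C$ be the subring of $B_1\times B_2$ consisting of the pairs whose two
components act in the same way on $M_{12}$. It contains the image of
$\Lambda$, and it acts on $J_k/J_{k+1}$ by \eqref{pullback}, extending the
action of $\Lambda$. For $i=1,2$, consider the polynomial in $B_i[t]$ given by
\[
q^{(i)}(t)=\prod_j\bigl(1-(-\ell'_jt)^r\bigr)
=\exp\Bigl(\sum_{s\ge1}\frac{\psi^{rs}(b)}{s}(-t)^{rs}\Bigr).
\]
By Step~2, corresponding coefficients of $q^{(1)}$ and $q^{(2)}$ act in the
same way on $M_{12}\otimes\Q$, and hence on the free abelian group $M_{12}$.
Thus $q=(q^{(1)},q^{(2)})$ belongs to $C[t]$. It has constant term 1 and
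degree at most $r(k+u)$.

The series $qE(t)$ has coefficients in $C$. Because $1+\ell'_jt$ divides
$1-(-\ell'_jt)^r$, both of its components are polynomials, of degrees
$(k+v)+(r-1)k=rk+v$ and $k+(r-1)(k+u)=r(k+u)-u$. So $E(t)$ is rational of type
$(m,n)$ over $C$, and there is a $\Lambda$-algebra map $B_{m,n}\to C$.
\end{proof}

\begin{Example}
Take $u=v=1$ and $k=0$. Then $J_0/J_1=\Lambda/I_{(2,1)}$ is a subring of
$\Z[\ell]\times\Z[\ell']$. It does not contain $(0,\ell')$, but it does
contain $y=(0,\ell'^2)$, and the denominator in Step~3 is $1-yt^2$. This case
is the calculation in \cite[3.6]{MW}.
\end{Example}

The following lemma is the analogue for the ideals $I_\beta$ of
\cite[Lemma 2.2]{Den}, and it is proved by the same Laplace expansion.

\begin{Lemma}\label{powers}
For $d,k\ge1$ we have $I_{((kd)^{kd})}\subseteq(I_{(d^d)})^k$.
\end{Lemma}

\begin{proof}
Let $\pi\supseteq((kd)^{kd})$, and write $s_\pi=\det(h_{\pi_i-i+j})$. In
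$B_{d-1,d-1}$ the series $\prod(1-\ell_it)\sum\rho(h_s)t^s$ is a polynomial of
degree less than $d$. So for $s\ge d$, the element $\rho(h_s)$ is a linear
combination of the $d-1$ preceding ones, with coefficients independent of $s$.
Now $\pi_i-i\ge0$ for $i\le kd$. Hence, after applying $\rho$, every column of
the submatrix formed by the first $kd$ rows is a linear combination of its
first $d-1$ columns. By Theorem \ref{BR}(a), all $d\times d$ minors of this
submatrix lie in $I_{(d^d)}$. Now expand $s_\pi$ along the first $k$ blocks of
$d$ rows.
\end{proof}

\section{Splitting Schur-finite elements}

We can now prove the corrected virtual splitting principle and show that it
is sharp. The positive part does not use the $\lambda$-ring structure.

\begin{Proposition}\label{kernel}
Let $\beta$ be a partition of Durfee size $d\ge1$. There are integers $m,n$,
depending only on $\beta$, such that for every $\Lambda$-algebra $A$ with
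$I_\beta A=0$, the kernel $K$ of $A\to A\otimes_\Lambda B_{m,n}$ satisfies
$K^d=0$.

One may take $m=n=2\max(\beta_1,\beta'_1)^2$. If $\beta$ is a rectangle, one
may take $m=\beta'_1-1$ and $n=\beta_1-1$.
\end{Proposition}

\begin{proof}
Put $u=\beta_1-d$ and $v=\beta'_1-d$ in Definition \ref{def:J}. Every box of
$\beta$ lies in the first $d$ rows or the first $d$ columns, so
$\beta\subseteq\gamma_d$ and $J_dA=0$. Choose $m,n$ satisfying
\eqref{degrees} for $k=d-1$, and hence for all $k<d$. The values in the
statement qualify: in general $r\le2\max(\beta_1,\beta'_1)$, and for a
rectangle $r=1$.

For $k<d$, Proposition \ref{layers} makes $A\otimes_\Lambda(J_k/J_{k+1})$ a
module over $A\otimes_\Lambda B_{m,n}$, so it is annihilated by $K$. As an
$A$-module it maps onto $J_kA/J_{k+1}A$. Therefore
$K\cdot J_kA\subseteq J_{k+1}A$. Since $J_0A=A$, we get
$K^d\subseteq J_dA=0$.
\end{proof}

\begin{Theorem}\label{main}
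Let $\beta$ be a partition of Durfee size $d\ge1$.

{\rm(a)} If an element $x$ of a $\lambda$-ring $R$ has bound $\beta$, then $x$
is split by a $\lambda$-ring map $R\to R'$ whose kernel $K$ satisfies $K^d=0$.
The type of the splitting may be taken to be the pair $(m,n)$ of Proposition
\ref{kernel}.

{\rm(b)} If $d\ge2$, there is a $\lambda$-ring $R$, free of finite rank over
$\Z$, and an $x\in R$ with bound $\beta$, such that the kernel $K$ of every
$\lambda$-ring map which splits $x$ satisfies $K^{d-1}\ne0$.
\end{Theorem}

\begin{proof}
Part (a) follows from Propositions \ref{kernel} and \ref{universal}.

For (b), choose distinct primes $p_1,\dots,p_{d-1}$, and set
\[
R=\Z[\eps_1,\dots,\eps_{d-1}]/(\eps_1^2,\dots,\eps_{d-1}^2),\qquad
x=\eps_1+\dots+\eps_{d-1}.
\]
For each prime $p$, let $\psi^p$ be the ring endomorphism of $R$ with
$\psi^p(\eps_i)=p\eps_i$ if $p=p_i$, and $\psi^p(\eps_i)=0$ otherwise. These
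endomorphisms commute, and $\psi^p$ induces the Frobenius map on $R/pR$. By
Wilkerson's theorem \cite[1.2]{W}, any such family on a torsion-free ring is
the family of Adams operations of a $\lambda$-ring structure.

The map $R\to\Z$ sending each $\eps_i$ to 0 commutes with the Adams
operations, so it is a $\lambda$-ring map. Its kernel $\mathfrak m$ contains
$x$, and hence $s_\pi(x)$ for every nonempty $\pi$. That is,
$I_{(1)}R\subseteq\mathfrak m$. As $\mathfrak m^d=0$, Lemma \ref{powers} shows
that $x$ has bound $(d^d)$, and so it has bound $\beta$.

For $n>1$, we have $\psi^n(x)=n\eps_i$ if $n$ is a power of $p_i$, and
$\psi^n(x)=0$ if $n$ is not a power of any $p_i$. Suppose that
$\phi(x)=\sum\ell_i-\sum\ell'_j$ for a $\lambda$-ring map $\phi$ with kernel
$K$. Then
\[
\sum_{n\ge1}\phi(\psi^nx)\,t^n=\sum_i\frac{\ell_it}{1-\ell_it}
-\sum_j\frac{\ell'_jt}{1-\ell'_jt},
\]
so Lemma \ref{gaps} applies to this series. The powers of
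$p_1,\dots,p_{d-1}$ have density zero, so the series has arbitrarily long runs
of zero coefficients. Taking $c=1$ in the lemma, we see that $\psi^n(x)\in K$
for all large $n$. Thus $K$ contains $p_i^s\eps_i$ for every $i$ when $s$ is
large, and the product of these $d-1$ elements is not zero.
\end{proof}

\begin{Corollary}
Let $\beta$ be a nonempty partition. The virtual splitting principle holds for
all elements with bound $\beta$, in all $\lambda$-rings, if and only if
$\beta$ is a hook.
\end{Corollary}

\begin{Example}
When $d=2$ and $p_1=2$, the counterexample is the element $\eps$ of the ring
of dual numbers $\Z[\eps]$, with
\[
\lambda_{-t}(\eps)=1-\eps\,(t+t^2+t^4+t^8+\cdots).
\]
\end{Example}

\begin{Theorem}\label{characterization}
An element of a $\lambda$-ring is Schur-finite if and only if it is split by a
$\lambda$-ring map with nilpotent kernel.
\end{Theorem}

\begin{proof}
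One implication is Theorem \ref{main}(a). For the other, suppose that
$\phi:R\to R'$ splits $x$, and that its kernel satisfies $K^k=0$. By Theorem
\ref{BR}(a), $\phi(x)$ has bound $(d^d)$ for some $d$. Thus
$I_{(d^d)}R\subseteq K$, and $x$ has bound $((kd)^{kd})$ by Lemma
\ref{powers}.
\end{proof}

\begin{Remark}
Theorem \ref{main}(a) contains both cases of the conjecture proved in
\cite{MW}, since $K=0$ if $R$ is reduced or if $\beta=(2,1)$. Theorem
\ref{characterization} contains the subring theorem \cite[4.11]{MW}. Indeed,
two Schur-finite elements can be split in succession, the composite map has
nilpotent kernel, and the split elements of a $\lambda$-ring form a subring.
\end{Remark}

\begin{Example}
In Theorem \ref{characterization} it is not enough for the kernel to consist
of nilpotent elements. Let $R=\Q[y_1,y_2,\dots]/(y_1^2,y_2^2,\dots)$, with
$\psi^n(y_i)=y_{ni}$, and let $x=y_1$. The augmentation $R\to\Q$ sends $x$ to
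0, and its kernel is the nilradical. Given $\pi$, let $\mu_1>\mu_2>\cdots$ be
the hook lengths of its diagonal boxes. The Murnaghan--Nakayama rule gives the
character value $\chi^\pi_\mu=\pm1$, so the coefficient of
$y_{\mu_1}y_{\mu_2}\cdots$ in $s_\pi(x)$ is nonzero. Thus no $s_\pi(x)$
vanishes.
\end{Example}

\begin{Remark}
For the rectangle $\beta=((n+1)^{m+1})$, the type $(m,n)$ in Theorem
\ref{main}(a) is also optimal. The universal element lies in the domain
$\Lambda/I_\beta$, where $K$ must be zero. If it splits with type $(m',n')$,
Theorem \ref{BR}(a) gives $I_{((n'+1)^{m'+1})}\subseteq I_\beta$, so $m'\ge m$
and $n'\ge n$. We have not determined the smallest type for other $\beta$. Nor
do we know whether the exponent $d$ remains optimal for classes of objects
killed by $S_\beta$ in a tensor category when $d\ge3$; for $d=2$ it does, by
Theorem \ref{supergroup}.
\end{Remark}

\section{Rational power series}

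Following \cite[5.1]{MW}, call $f\in1+tA[[t]]$ \emph{Schur-rational} if the
corresponding map $\Lambda\to A$ vanishes on some $I_\beta$. Our results
describe these series over an arbitrary ring. They also show that the
hypothesis ``reduced'' in \cite[4.15]{MW} is the weakest one possible for
power series.

\begin{Proposition}
{\rm(a)} A series $f\in1+tA[[t]]$ is Schur-rational if and only if it becomes
rational under a ring map with nilpotent kernel.

{\rm(b)} The ring $A$ is reduced if and only if every Schur-rational series
over $A$ is rational over some ring containing $A$.
\end{Proposition}

\begin{proof}
If $f$ is Schur-rational, use the map of Proposition \ref{kernel}. Conversely,
a rational series is Schur-rational by Theorem \ref{BR}(a), and this property
descends along maps with nilpotent kernel by Lemma \ref{powers}. This proves
(a), and the ``only if'' part of (b). If $A$ is not reduced, choose
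$\eps\ne0$ with $\eps^2=0$. The series $1+\eps\sum_{i\ge0}t^{2^i}$ is
Schur-rational by (a). By Lemma \ref{gaps}, it is not rational over any ring
containing $A$.
\end{proof}

Finally, we identify the elements which do satisfy the virtual splitting
principle in its original form. The Noetherian case rests on a Fatou property,
proved by the usual argument; compare \cite[1.8, 1.9]{Den}.

\begin{Proposition}\label{noetherian}
An element $x$ of a $\lambda$-ring $R$ splits in some $\lambda$-ring
containing $R$ if and only if $\lambda_t(x)$ is rational over some ring
containing $R$. If $R$ is Noetherian, this happens if and only if
$\lambda_t(x)$ is rational over $R$.
\end{Proposition}

\begin{proof}
The first assertion follows from Proposition \ref{universal}. Suppose that $R$
is Noetherian, and that $\lambda_t(x)=\sum r_it^i$ is rational over
$A\supseteq R$. Let $V$ be the $R$-module of sequences spanned by the shifts
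$(r_{i+j})_{i\ge0}$, $j\ge0$. Every sequence in $V$ satisfies the recursion
\eqref{recursion} in $A$, so it is determined by its first $N+1$ terms. Hence
$V$ embeds in $R^{N+1}$ and is finitely generated. Some shift is therefore a
linear combination of the earlier ones, say
$r_{i+j}=\sum_{s=1}^jc_sr_{i+j-s}$ for all $i\ge0$, with $c_s\in R$. Then
$(1-\sum c_st^s)\lambda_t(x)$ is a polynomial.
\end{proof}

\begin{Example}
The Noetherian hypothesis cannot be dropped. By \cite[4.3]{MW},
$R=\Lambda/I_{(2,2)}$ is the subring $\Z+x\Z[\ell,\ell']$ of $\Omega_{1,1}$,
where $x=\ell-\ell'$. So $x$ splits in an extension. If
$\lambda_t(x)=(1+\ell t)/(1+\ell't)$ were rational over $R$, its denominator
would vanish at $t=-1/\ell'$, and $\ell'$ would be integral over $R$. Reducing
modulo $x$, the variable $\ell'$ would be integral over $\Z$, which is absurd.
\end{Example}

\end{document}
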